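# Focusing in catastrogenesis: black holes from rare pockets of ALP string-wall networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** When a biased string-wall network annihilates, a few large pockets of false vacuum outlive the rest and may end as primordial black holes (PBHs). Current estimates require a pocket to be close to its Schwarzschild radius at Hubble crossing. This gives a probability $\beta\sim\exp(-c\,\alpha^{-3/4})$, where $\alpha$ is the ratio of the bias to the radiation density at annihilation. Later collapse is thought to need accidental spherical symmetry. We show that no accident is needed. A conformal balance law forces a pocket of comoving radius $R$, in units of the horizon at annihilation, to deliver its energy to a ball of radius $O(R^{1/2})$. This holds for any number of vacua and any wall collision dynamics, provided the surroundings are no denser than a scaling network. With the usual Schwarzschild criterion it gives $\beta\geq\exp(-C\alpha^{-2/3})$ at small $\alpha$, and parametrically lighter PBHs. In a solvable model that reproduces the simulated decay of the false vacuum, we obtain matching upper and lower bounds, $-\ln\beta\asymp\alpha^{-6/11}[\ln(1/\alpha)]^{3/11}$. In that model, stable axion-like dark matter is not accompanied by supermassive black holes.

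## 1. Introduction

Primordial black holes are sensitive to the rarest events in the early Universe, and so can test particle sectors that interact with us only through gravity. Axion-like particles (ALPs) are an example. If their global $U(1)$ symmetry breaks after inflation and their potential has $N>1$ nearly degenerate minima, a network of walls bounded by strings forms. A small energy difference $V_b$ between the minima, the bias, eventually destroys it [2].

Gelmini, Simpson and Vitagliano [1] named the resulting production of ALPs, gravitational waves and PBHs "catastrogenesis". Building on Ref. [3], they estimated a PBH abundance proportional to the first or second power of

$$\alpha=\frac{V_b}{\rho_{\rm rad}(T_{\rm ann})},\tag{1.1}$$

where $T_{\rm ann}$ is the annihilation temperature. The PBH mass was $\alpha^{-1/2}M_H$, with $M_H$ the horizon mass at annihilation. They concluded that a single network might supply both the dark matter (DM) and supermassive black holes (SMBHs).

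Later work replaced the power law by an exponential. Gouttenoire and Vitagliano [4] and Ferreira, Notari, Pujolàs and Rompineve [5] traced PBHs to pockets of false vacuum containing a superhorizon ball of comoving radius $R$. The probability of such a pocket falls as $e^{-\kappa R^3}$. The simulations of Ref. [5] found a false-vacuum fraction proportional to $\exp[-(\eta/\eta_{\rm ann})^p]$ in conformal time $\eta$, with $p=3.0\pm0.3$ (see Ref. [6] for the dependence on initial conditions). The compactness of a pocket at Hubble crossing is proportional to $\alpha R^4$. Requiring it to exceed a fixed threshold $\alpha_c$ gives

$$-\ln\beta\propto(\alpha_c/\alpha)^{3/4}\tag{1.2}$$

for the formation probability $\beta$. The numerical fit of Ref. [4] is steeper still.

A pocket below threshold can still collapse inside the horizon if it is round enough, and Ref. [5] identified this possibility as a very large uncertainty. Asphericity has been studied for small perturbations of a sphere [7,8] and numerically for prescribed shapes [9,10]. Neither approach describes a pocket in a network, whose boundary is rough, carries strings and runs into itself.

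We will show that rare pockets focus by themselves. Under the hypotheses of Section 2, and for small $\alpha$,

$$-\ln\beta\leq C\,\alpha^{-2/3}.\tag{1.3}$$

Thus Eq. (1.2) fails asymptotically for every fixed $\alpha_c$. In a solvable model of the annihilation we bound $\beta$ from both sides, counting all shapes and masses, and find

$$-\ln\beta\asymp\alpha^{-6/11}\,[\ln(1/\alpha)]^{3/11}.\tag{1.4}$$

Here $\asymp$ means that the ratio stays between two positive constants as $\alpha\to0$.

Our main tool is the conformal multiplier that Morawetz introduced for the wave equation [11]. The idea that many colliding bubbles can make a black hole goes back to Refs. [12,13], and the hoop criterion was applied to false-vacuum domains in Ref. [14]. That rare large cells of a random tessellation are nearly round is known in stochastic geometry (see e.g. Ref. [15]). To our knowledge, the focusing bound and the laws (1.3) and (1.4) are new.

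Section 2 defines the system and the assumptions. Sections 3 and 4 derive the energy of a pocket and its concentration, and Section 5 combines them into a PBH abundance. Sections 6 and 7 treat the solvable model, which Section 8 applies to SMBHs. We conclude in Section 9.

## 2. ALP networks and their false-vacuum pockets

We work in a radiation-dominated universe, $ds^2=a^2(-d\eta^2+d\mathbf x^2)$, in units where annihilation occurs at $\eta=1$ and $a=\eta$. Then

$$H=\eta^{-2},\qquad \alpha=\frac{8\pi G V_b}{3},\qquad M_H=\frac1{2G}.\tag{2.1}$$

As in Refs. [1,5], the network evolves on this fixed background without friction from the plasma. Its statistics are therefore independent of $G$, and hence of $\alpha$.

Let $S^{\mu\nu}=a^6T^{\mu\nu}$ be the rescaled stress tensor of the ALP sector. Its indices are moved with $\eta_{\mu\nu}={\rm diag}(-1,1,1,1)$. Energy-momentum conservation reads

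$$\partial_\mu S^{\mu\nu}=\delta^\nu_0\,\frac{\tau}{\eta},\qquad \tau=-S^\mu{}_\mu=a^4(\rho-3p).\tag{2.2}$$

The ALP mass is much larger than $H$, so the defects are thin. The stress tensor is then a superposition of the following components, each with a weight $w\geq0$.

| Component | $S^{\mu\nu}$ | $\tau$ |
|---|---|---|
| Any of the $N$ vacua | $-w\,\eta^{\mu\nu}$ | $4w$ |
| Wall with unit normal $n$ | $-w(\eta^{\mu\nu}-n^\mu n^\nu)$ | $3w$ |
| String with velocity $u$ and unit tangent $e$, where $e^0=0$ | $w(u^\mu u^\nu-e^\mu e^\nu)$ | $2w$ |
| Stream of particles | $w\,u^\mu u^\nu$ | $w$, or $0$ if null |

Each component obeys the dominant energy condition and has $\tau\geq0$. We impose Eq. (2.2) only on the sum. Walls may thus annihilate, reconnect, pass through each other or recreate false vacuum.

By a *pocket of radius $R$* we mean the event that, at $\eta=1$, the ball $r<R-1$ contains no defects and lies in a metastable vacuum of energy density $V_b$. No shape is prescribed outside this ball. Since defects cannot outrun light, the cone

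$$r<s,\qquad s\equiv R-\eta,\qquad 1\leq\eta\leq R,\tag{2.3}$$

stays in that vacuum. We will follow the layer around it,

$$D_\eta=\{R-\eta<r<R+\eta\}.\tag{2.4}$$

Its comoving volume is at most $\frac{32\pi}{3}R^2\eta$, and its two boundaries have total area at most $16\pi R^2$.

Angle brackets will denote averages conditional on the pocket. We make two statistical hypotheses, with constants $\kappa$ and $A$ independent of $R$.

**(H1)** A pocket of large radius $R$ has probability at least $e^{-\kappa R^3}$.

**(H2)** Its surroundings are no denser than a scaling network, in the following sense.

- On $D_1$ and on both boundaries of $D_\eta$, the mean physical energy density is at most $AV_b/\eta^2$. The vacuum energy of the cone (2.3) is not counted.
- The wall tension $\sigma$ times the mean wall area per unit physical volume of $D_\eta$ is at most $AV_b/\eta^2$.

Hypothesis (H1) is the volume law used in Refs. [4,5]. In (H2), $AV_b/\eta^2$ is a multiple of the scaling density $\sigma/t$, because $\sigma/t_{\rm ann}\sim V_b$. The outer boundary shares no causal past with the initial ball, so it sees an ordinary network that is disappearing. The inner boundary sees only redshifting ALPs. The area condition permits of order $A$ complete sheets of wall around the pocket, with arbitrary velocities. Nothing is assumed about the energy density inside $D_\eta$ after $\eta=1$.

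Let $E_b$ and $\mathbf P_b$ be the integrals of $S^{00}$ and $S^{0i}$ over a ball of comoving radius $b\leq\eta$. The invariant mass of the ball is $\sqrt{E_b^2-|\mathbf P_b|^2}/a$. We say that it *collapses* if it lies within its Schwarzschild radius,

$$\mathcal C\equiv\frac{2G\sqrt{E_b^2-|\mathbf P_b|^2}}{\eta^2\,b}\geq1.\tag{2.5}$$

This is the criterion of Refs. [1,3], with bulk motion removed. For aspherical matter it rests on the hoop conjecture [16]. Since $\mathcal C\propto\alpha$, replacing 1 by another constant only rescales $\alpha$ and leaves our exponents unchanged.

We define $\beta$ as the probability that some ball centered in a given unit comoving cube collapses at a time $1\leq\eta\leq1/\alpha$. The upper limit is roughly when nonrelativistic debris would end radiation domination.

## 3. Energy delivered by a pocket

Both boundaries of $D_\eta$ move at the speed of light. Any current $J^\mu$ therefore satisfies

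$$\frac{d}{d\eta}\int_{D_\eta}J^0=\int_{D_\eta}\partial_\mu J^\mu+\oint_{r=s}(J^0+J^r)+\oint_{r=R+\eta}(J^0-J^r).\tag{3.1}$$

We apply this first to $E=\int_{D_\eta}S^{00}$. Every term on the right is nonnegative, and the false vacuum crossing the inner boundary contributes $4\pi s^2V_b\eta^4$. At the tip of the cone,

$$E(R)\geq4\pi V_b\int_1^R\eta^4(R-\eta)^2d\eta\geq E_R\left(1-\frac{21}{R^5}\right),\qquad E_R\equiv\frac{4\pi}{105}V_bR^7.\tag{3.2}$$

The mass and comoving Schwarzschild radius corresponding to $E_R$ are

$$M_R=\frac{E_R}{R}=\frac{\alpha R^6}{35}M_H,\qquad r_S=\frac{2GM_R}{R}=\frac{\alpha R^5}{35}.\tag{3.3}$$

The momentum $P^i=\int_{D_\eta}S^{0i}$ has no bulk source. The pressure of the cone is isotropic, so its flux integrates to zero. By the dominant energy condition, every other momentum flux is at most $2S^{00}$ in magnitude. Hypothesis (H2) bounds the mean of this $S^{00}$ by $AV_b\eta^2$. Hence

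$$\langle|\mathbf P(R)|\rangle\leq\frac{32\pi}{3}AV_bR^2+32\pi AV_bR^2\int_1^R\eta^2d\eta=\frac{280A}{R^2}E_R.\tag{3.4}$$

The energy released by a large pocket thus carries negligible net momentum.

## 4. Focusing of the released energy

To locate this energy, we use the special conformal generator centered on the tip of the cone,

$$K^\mu=(r^2+s^2,\,-2s\,\mathbf x),\qquad K^\mu K_\mu=-(r^2-s^2)^2,\qquad \partial_\mu K_\nu+\partial_\nu K_\mu=-4s\,\eta_{\mu\nu}.\tag{4.1}$$

The vector $K$ is causal and future directed. By the dominant energy condition, so is the current $J^\mu=-S^{\mu\nu}K_\nu$. Its density and divergence are

$$J^0=(r-s)^2S^{00}+2rs\,(S^{00}+S^{0r}),\tag{4.2}$$

$$\partial_\mu J^\mu=\psi\,\tau,\qquad \psi=\frac{r^2+s^2}{\eta}-2s.\tag{4.3}$$

Let $Q=\int_{D_\eta}J^0$. At $\eta=R$ we have $s=0$, so $Q(R)=\int r^2S^{00}$ is the second moment of the energy distribution.

The vacuum of the cone has $J^\mu=V_b\eta^4K^\mu$. Its flux into $D_\eta$ is proportional to

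$$K^0+K^r=(r-s)^2,\tag{4.4}$$

which vanishes on the inner boundary. The source responsible for the large energy $E_R$ therefore adds nothing to $Q$. We now bound all the other contributions.

*Initial value and remaining fluxes.* In the layer $r+s\leq2R$, so $0\leq J^0\leq(r+s)^2S^{00}\leq4R^2S^{00}$. Hypothesis (H2) gives

$$\langle Q(1)\rangle\leq\frac{128\pi}{3}AV_bR^4.\tag{4.5}$$

Each boundary flux is at most $2J^0$. Their mean sum is therefore at most $128\pi AV_bR^4\eta^2$.

*Vacuum in the layer.* Here $J^0=w(r^2+s^2)$ and $\tau=4w$, so $\psi\tau\leq4J^0/\eta$.

*Strings and particles.* An element moving with speed $v<1$ has

$$J^0\geq w\,\frac{r^2+s^2-2rsv}{1-v^2}=w\left[r^2+\frac{(s-rv)^2}{1-v^2}\right]\geq wr^2.\tag{4.6}$$

In the layer $r\geq s$, so $\psi\leq2r^2/\eta$. Since $\tau\leq2w$, we again find $\psi\tau\leq4J^0/\eta$. Null streams have $\tau=0$.

*Walls.* A wall with Lorentz factor $\gamma$ contributes $3\sigma/\gamma\leq3\sigma$ per unit area to $\rho-3p$. We use $\psi\leq4R^2/\eta$ and the area condition in (H2). The mean wall source is then at most

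$$\frac{4R^2}{\eta}\times3AV_b\eta^2\times\frac{32\pi}{3}R^2\eta=128\pi AV_bR^4\eta^2.\tag{4.7}$$

Adding these terms in Eq. (3.1) gives

$$\frac{d\langle Q\rangle}{d\eta}\leq\frac4\eta\langle Q\rangle+256\pi AV_bR^4\eta^2.\tag{4.8}$$

We divide by $\eta^4$, integrate, and use $\int_1^\infty\eta^{-2}d\eta=1$ to obtain

$$\langle Q(\eta)\rangle\leq300\pi AV_bR^4\eta^4.\tag{4.9}$$

At the tip of the cone this is the focusing bound

$$\boxed{\ \Big\langle\int_{r<2R}r^2S^{00}\,d^3x\Big\rangle_{\eta=R}\leq7875\,A\,R\,E_R\ }\tag{4.10}$$

Energy gathered from a region of radius $R$ thus arrives within $O(R^{1/2})$ of one point. We have used no equation of motion for the walls and no expansion around a sphere. Appendix A shows that the energy also arrives isotropically.

## 5. Primordial black holes

We first recover Eq. (1.2) in our notation. The cone crosses the Hubble radius at $\eta=s=R/2$. For large $R$ it then contains vacuum energy $\frac{35}{128}E_R$ and has released $\frac{29}{128}E_R$. The compactness of the sum is

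$$\alpha_H=\frac{4}{35}\,\alpha R^4=\frac{4r_S}{R}.\tag{5.1}$$

Setting $\alpha_H=\alpha_c$ gives $R\propto\alpha^{-1/4}$. This leads to Eq. (1.2) and to the mass scale $\alpha^{-1/2}M_H$ of Ref. [1].

Focusing allows a smaller pocket to collapse. We apply Markov's inequality to Eqs. (3.4) and (4.10). With conditional probability at least $1/2$, both $|\mathbf P(R)|$ and $Q(R)$ are below four times the bounds on their means.

On this event, take $b=510\sqrt{AR}$. The energy of the layer outside radius $b$ is at most $Q(R)/b^2<E_R/8$, and so is the magnitude of its momentum. Thus $E_b\geq(\frac78-o(1))E_R$ and $|\mathbf P_b|\leq(\frac18+o(1))E_R$. For large $R$ we have $b<R$, the mass in the ball exceeds $\frac45M_R$, and

$$\mathcal C\geq\frac{4r_S}{5b}\geq\frac{\alpha R^{9/2}}{c_0\sqrt A},\qquad c_0=2.3\times10^4.\tag{5.2}$$

At least half of all pockets of radius $R_*=(c_0\sqrt A/\alpha)^{2/9}$ therefore collapse. With (H1), for sufficiently small $\alpha$,

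$$\boxed{\ \beta\geq\frac12\exp\left[-\kappa\left(\frac{c_0\sqrt A}{\alpha}\right)^{2/3}\right],\qquad M_{R_*}\propto\alpha^{-1/3}M_H\ }\tag{5.3}$$

This establishes Eq. (1.3). These PBHs are lighter than those of Ref. [1] by a factor proportional to $\alpha^{1/6}$.

Their compactness at Hubble crossing scales as $\alpha^{1/9}$ and tends to zero, so there is no positive threshold $\alpha_c$ independent of $R$. For the same reason, the gravitational field of the pocket is weak until it is deep inside the horizon, which supports the use of a fixed background.

The constant $c_0$ is large because we bounded every term by its worst case. Equation (5.3) should be read as a statement about the exponent. To find the size of the effect we need to specify the dynamics.

## 6. Pockets in a solvable model

After annihilation begins, the bias drives the walls toward the speed of light. We idealize this stage by combining the Kolmogorov–Johnson–Mehl–Avrami construction [17] with the bulk flow description of collided walls [18].

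Seeds $\mathbf x_i$ of true vacuum form a Poisson process of density $3/(4\pi)$, and each grows at the speed of light from $\eta=0$. Let $d(\mathbf y)$ be the distance from $\mathbf y$ to the nearest seed. The point $\mathbf y$ is in the false vacuum while $\eta<d(\mathbf y)$. The false-vacuum fraction is therefore $e^{-\eta^3}$, which is the decay law of Ref. [5] up to its prefactor.

When a volume element converts, its energy moves away from the nearest seed at the speed of light and then streams freely. At time $\eta$, the element $d^3y$ accounts for a rescaled energy

$$dE=V_b\,\eta_y^4\,d^3y,\qquad \eta_y=\min\{d(\mathbf y),\eta\},\tag{6.1}$$

located at distance $\eta-\eta_y$ from $\mathbf y$. This rule includes the unconverted vacuum and satisfies Eq. (2.2) exactly.

A pocket of radius $R$ is now a ball $r<R$ with no seeds, and it has probability $e^{-R^3}$. A point at radius $r$ inside it converts with a delay $\Delta=d-(R-r)\geq0$ relative to the cone.

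Suppose that $d\leq R$, and put $s=R-d=r-\Delta$. Let $\boldsymbol\omega$ be the direction of motion of the released energy. The nearest seed is at $\mathbf x_i=\mathbf y-d\boldsymbol\omega$, and at $\eta=R$ the energy is at $\mathbf X=\mathbf y+s\boldsymbol\omega$. Eliminating $\mathbf y\cdot\boldsymbol\omega$ between the squares of these two vectors gives

$$|\mathbf X|^2=\frac Rd\,(r^2-s^2)-\frac sd\,\big(|\mathbf x_i|^2-R^2\big).\tag{6.2}$$

The sphere of radius $d$ around $\mathbf y$ protrudes from the empty ball in a cap of area $\pi d\Delta(2R+\Delta)/r$. Integrating this area over the delay gives the additional volume that must be free of seeds. At fixed $r/R$ and large $R$,

$${\rm Prob}(\Delta>x)\simeq\exp\left[-\frac{3R(R-r)}{4r}x^2\right],\qquad \langle\Delta\rangle\simeq\sqrt{\frac{\pi r}{3R(R-r)}}.\tag{6.3}$$

For $x\leq r$ this Gaussian is also an upper bound, which justifies averaging the leading term. The regions $r<1$ and $R-r<1$ contribute only $O(V_bR^4)$ to the second moment. Elsewhere, $\Delta>r$ has exponentially small probability.

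Given $\Delta$, the seed is uniformly distributed on the cap. Hence $|\mathbf x_i|^2-R^2$ is uniform between $0$ and $\Delta(2R+\Delta)$, and the mean of Eq. (6.2) is $(Rr\Delta-s\Delta^2/2)/d$. Weighting by Eq. (6.1), the mean square focal radius is, to leading order in $R$,

$$b_{\rm rms}^2=\frac{105}{R^6}\int_0^R r^3(R-r)^3\langle\Delta\rangle\,dr=\frac{525\pi}{2048}\sqrt{\frac{\pi R}{3}}\simeq0.82\,R^{1/2}.\tag{6.4}$$

Here we used the beta function value $B(\frac92,\frac72)=5\pi/2048$. As a check, integrating Eq. (4.3) over a false-vacuum layer of thickness $\langle\Delta\rangle$ around the cone gives the same coefficient.

Equating $r_S$ to $b_{\rm rms}$ gives an estimate of the threshold for a typical pocket, with no free parameter:

$$\alpha_c(R)\simeq\frac{4b_{\rm rms}}{R}\simeq3.6\,R^{-3/4}.\tag{6.5}$$

This is only an estimate, since it uses an rms radius in Eq. (2.5). It falls below one for $R^3\gtrsim170$, which corresponds to $\alpha\lesssim10^{-2}$. Extrapolated to the smaller pockets that are common enough to be observed, it suggests a threshold of order one.

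## 7. PBH abundance in the solvable model

Pockets that are rounder than average collapse more easily, so the full probability requires a separate calculation. Let $L=\ln(1/\alpha)$. We will show that both bounds on $\beta$ are controlled by the radius

$$\ell_*=(L/\alpha^2)^{1/11}.\tag{7.1}$$

**Lower bound.** For small $\theta$, choose a maximal set of directions separated by at least $\theta/2$. There are $O(\theta^{-2})$ of them. Around each, take the cell of angular radius $\theta/4$ between radii $R$ and $R(1+\theta^2/2)$. These cells are disjoint and have volumes of order $R^3\theta^4$.

Require the ball $r<R$ to be empty and every cell to contain a seed. When $R^3\theta^4\ll1$, the probability of this event is at least

$$\exp\left[-R^3-O\!\left(\theta^{-2}\ln\frac{1}{R^3\theta^4}\right)\right].\tag{7.2}$$

Every point $\mathbf y$ now has a seed within angle $\theta$, at some radius $R'\leq R(1+\theta^2/2)$. Thus $d^2\leq(R'-r)^2+R'r\theta^2$, which gives $\Delta\leq R\theta^2$ for $r\leq R/2$. For these points Eq. (6.2) implies

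$$|\mathbf X|^2\leq\frac Rd\,\Delta\,(r+s)\leq2R^2\theta^2.\tag{7.3}$$

Any of them still unconverted at $\eta=R$ has $r<\Delta$ and obeys the same bound. Together they carry energy at least

$$4\pi V_b\int_0^{R/2}r^2(R-r)^4dr=\frac{99}{128}E_R.\tag{7.4}$$

Their net momentum is $O(\theta)E_R$. Indeed, the weights (6.1) are isotropic up to a relative error $O(\theta^2)$, and $|\mathbf x_i|\geq R$ gives

$$|\boldsymbol\omega+\hat{\mathbf y}|^2\leq\frac{\Delta(2R+\Delta)}{rd}=O(R\theta^2/r).$$

Any further matter in the ball can only increase its invariant mass. The ball $b=\sqrt2R\theta$ therefore has $\mathcal C\geq\alpha R^4/(65\theta)$ for small $\theta$.

Choose $R=\ell_*$ and $\theta=\alpha R^4/65$. Then $\theta^{-2}=O(\ell_*^3/L)$, and $R^3\theta^4\propto\alpha^{6/11}L^{19/11}$ tends to zero. Equation (7.2) gives

$$-\ln\beta\leq C\,\ell_*^3.\tag{7.5}$$

**Upper bound.** We now show that any collapse requires either a large void or an overcrowded shell of seeds. Fix $\ell\geq1$ such that

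$$\epsilon\equiv\alpha\ell^4\leq\frac1{16},\qquad q\equiv16(\epsilon\ell)^3<1.\tag{7.6}$$

Consider balls centered in a cube of integer side $W$. Their energy originates within a distance $2/\alpha$ of this cube.

Cover the enlarged region by unit cubes, and divide each into subcubes of side $1/\lceil\ell^2\rceil$. If $d>\ell$ somewhere, the center of a subcube has $d>\ell-\sqrt3/(2\ell^2)$. For a given center this has probability at most $e^{3\sqrt3/2}e^{-\ell^3}<14e^{-\ell^3}$.

Suppose instead that $d\leq\ell$ throughout the region, and that a ball of center $\mathbf x$ and radius $b\leq\eta$ collapses. Put $\lambda=\min(\ell,\eta)$. An element originating at distance $\varrho$ from $\mathbf x$ can lie in the ball only if $|\varrho-(\eta-\eta_y)|\leq b$. It must then have $\varrho\geq\eta-\lambda-b$ and $\eta_y\leq\min(\lambda,\eta+b-\varrho)$. Consequently

$$\frac{E_b}{4\pi V_b}\leq\lambda^4\int_{\eta-\lambda-b}^{\eta-\lambda+b}\varrho^2d\varrho+\int_0^\lambda x^4(\eta+b-x)^2dx\leq\frac83\lambda^4\eta^2b+\frac15\lambda^5(\eta+b)^2.\tag{7.7}$$

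Using $(\eta+b)^2\leq\eta^2+3\eta b$ and $\lambda\leq\eta$, we find $\mathcal C\leq10\epsilon+3\alpha\lambda^5/(5b)$. A collapsing ball must therefore be small:

$$b\leq\frac85\alpha\lambda^5\leq\frac{\eta}{10}.\tag{7.8}$$

A small ball receives little energy from any one seed. That energy lies on a sphere of radius $\eta$ around the seed, with surface density at most $V_b\lambda^7/(7\eta^2)$. For $b\leq\eta/10$, the ball cuts an area of at most $1.01\pi b^2$ from the sphere. Unconverted vacuum adds at most $\epsilon b^2/\eta^2\leq1/1600$ to $\mathcal C$. If $k$ such spheres meet the ball, then

$$\mathcal C\leq\frac{3.03}{28}\,\frac{\alpha kb\lambda^7}{\eta^4}+\frac1{1600}.\tag{7.9}$$

Together with Eq. (7.8), this requires

$$k\geq\frac{5\eta^4}{\alpha^2\lambda^{12}}\geq\frac{5z^4}{\epsilon^2},\qquad z=\max(1,\eta/\ell).\tag{7.10}$$

All $k$ seeds lie within $b_0=8\epsilon\ell/5$ of the sphere of radius $\eta$ around $\mathbf x$.

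To sum over centers and times, we use a grid of spacing $1/m$, with $m=\lceil2/b_0\rceil$. Move $\mathbf x$ to the center $\mathbf x'$ of its grid cube and round $\eta$ down to a grid time $\eta'$. The same seeds lie within $2b_0$ of the sphere of radius $\eta'$ around $\mathbf x'$.

The number of seeds in this fixed shell is a Poisson variable. With $z'=\max(1,\eta'/\ell)\leq z$, its mean obeys

$$\mu\leq12b_0(\eta'+2b_0)^2\leq28\,z'^2\epsilon\ell^3.\tag{7.11}$$

A Poisson variable reaches a value $k_0>\mu$ with probability at most $(e\mu/k_0)^{k_0}$. For $k_0=5z'^4/\epsilon^2$ we have $e\mu/k_0\leq q$, so this probability is at most $q^{5/\epsilon^2}$.

Adding the two alternatives gives

$${\rm Prob}(\text{collapse in the cube})\leq14\,\lceil W+4/\alpha\rceil^3\lceil\ell^2\rceil^3e^{-\ell^3}+\frac{W^3m^4}{\alpha}\,q^{5/\epsilon^2}.\tag{7.12}$$

This holds at finite $\alpha$ whenever Eq. (7.6) does.

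Now take $W=1$ and $\ell=\ell_*$, for which Eq. (7.6) holds at small $\alpha$. We have $5/\epsilon^2=5\ell_*^3/L$ and $\ln(1/q)=(\frac3{11}+o(1))L$. The prefactors are bounded by powers of $1/\alpha$. The two terms are thus $\exp[-(1+o(1))\ell_*^3]$ and $\exp[-(\frac{15}{11}+o(1))\ell_*^3]$. Combining this with Eq. (7.5), we obtain

$$\boxed{\ (1-o(1))\,\alpha^{-6/11}L^{3/11}\leq-\ln\beta\leq C\,\alpha^{-6/11}L^{3/11}\ }\tag{7.13}$$

This is Eq. (1.4). By Eq. (3.3), the configurations used in the lower bound have the mass scale $\alpha^{-1/11}L^{6/11}M_H$.

## 8. Dark matter and supermassive black holes

Our $\alpha$ is the quantity called $p(T_{\rm ann})$ in Ref. [1]. For stable ALPs making up a fraction $f_{\rm ALP}$ of the DM, the relic density computed there gives

$$\alpha\simeq0.8\,f_{\rm ALP}\,\frac{g_{s\star}}{g_\star}\,\frac{\rm eV}{T_{\rm ann}},\tag{8.1}$$

where $g_\star$ and $g_{s\star}$ count the energy and entropy degrees of freedom. The range proposed in Ref. [1] for ALPs to be all of the DM is $T_{\rm ann}\gtrsim5$ keV, or $\alpha\lesssim2\times10^{-4}$. The range proposed for SMBHs is $T_{\rm ann}\gtrsim500$ keV, or $\alpha\lesssim2\times10^{-6}$.

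The comoving horizon at annihilation is about $10^2\,{\rm Mpc}\,({\rm eV}/T_{\rm ann})$. A cube of side 29 Gpc, which contains the observable Universe, therefore has $\lceil W+4/\alpha\rceil<10^3/\alpha$.

In Eq. (7.12) we choose $\ell=4\,(2\times10^{-4}/\alpha)^{1/6}$. For all $\alpha\leq2\times10^{-4}$, this gives $\epsilon\leq0.0512$, $q<0.14$ and $5/\epsilon^2>1900$. The second term is then negligible, and

$${\rm Prob}(\text{any collapse in the observable Universe})<\begin{cases}2\times10^{-3},&\alpha\leq2\times10^{-4},\\[2pt]10^{-240},&\alpha\leq2\times10^{-6}.\end{cases}\tag{8.2}$$

The estimates of Refs. [4,5] already imply that collapse at Hubble crossing is negligible in these ranges. They leave open whether the much more numerous small pockets could compensate by collapsing later. Equation (8.2) shows that in the solvable model they cannot, whatever their shape.

## 9. Concluding remarks

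The false vacuum of a rare pocket is released close to a light cone, where it supplies energy but no conformal charge. This forces the energy to converge on the tip of the cone. For any network obeying (H1) and (H2), the exponent governing PBH formation is at most $2/3$, below the value $3/4$ obtained with a fixed threshold. In the solvable model the exponent is exactly $6/11$, with a logarithmic factor that we have also determined.

All of these results use the collapse criterion (2.5) on a fixed background. We have not solved Einstein's equations. Hypothesis (H2) is physically mild, but we have not derived it from the field equations.

The exponent $6/11$ and the exclusion (8.2) belong to the solvable model. That model omits strings, smooth concave walls and the later clustering of slow ALPs, so a real network could have a different exponent.

The enhancement over Eq. (1.2) sets in where both probabilities are too small to be observed. The practical consequences are therefore the threshold estimate (6.5) and the exclusion (8.2), which disfavors a common origin for stable ALP DM and SMBHs. Focusing itself can be tested without sampling rare events, by starting a network simulation with one large ball of false vacuum and following $Q(\eta)$.

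## Appendix A. Isotropy of the infalling shell

We return to the general setting of Sections 2 to 4 and consider a time with $\sqrt R\ll s\ll R$. Implied constants may depend on $A$.

Both terms in Eq. (4.2) are nonnegative, so Eq. (4.9) gives

$$\Big\langle\int_{D_\eta}(r-s)^2S^{00}\Big\rangle=O(R)\,E_R,\qquad \Big\langle\int_{D_\eta}(S^{00}+S^{0r})\Big\rangle=O(R/s^2)\,E_R.\tag{A.1}$$

The energy thus lies in a thin shell at $r\simeq s$ and falls radially at nearly the speed of light.

Write $E=E_0+E_1$, where $E_0=E_R[1-O(s^3/R^3)]$ is the isotropic input from the vacuum of the cone. The remainder $E_1\geq0$ collects the initial energy, the other fluxes and the source $\tau/\eta$.

By (H2), the initial energy, the other fluxes and the wall source contribute $O(V_bR^5)$ on average. All other components obey $\tau\leq2J^0/s^2$, by the expressions in Section 4. Integrating their source with Eq. (4.9) gives $\langle E_1\rangle=O(E_R/s)$.

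Now let $g$ be a smooth function of direction with angular average $\bar g$, and apply Eq. (3.1) to $gS^{\mu0}$. The only new source is $S^{0i}\partial_ig$, which involves the tangential energy flux. The dominant energy condition and Eq. (4.2) give

$$|S^{0\perp}|^2\leq(S^{00}-S^{0r})(S^{00}+S^{0r})\leq\frac{S^{00}J^0}{s^2}.\tag{A.2}$$

By the Cauchy–Schwarz inequality, the mean magnitude of the new source, integrated over the layer, is $O(\sqrt{\langle E\rangle\langle Q\rangle}/s^2)$. Integrating in time, we find

$$\Big\langle\Big|\int_{D_\eta}g\,S^{00}-\bar g\,E_R\Big|\Big\rangle=O\!\left(\frac{\sqrt R}{s}+\frac{s^3}{R^3}\right)E_R.\tag{A.3}$$

The pocket therefore approaches a uniform spherical null shell. For the pockets of Section 5 one can also take $s\gg r_S$, so this happens while gravity is still weak. An exactly spherical infalling null shell does form a black hole, which supports our use of Eq. (2.5).
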